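\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\Z}{{\mathbb Z}}\newcommand{\R}{{\mathbb R}}\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}\newcommand{\PP}{{\mathbb P}}\newcommand{\cC}{{\mathcal C}}
\newcommand{\bi}{\boldsymbol{i}}\newcommand{\ba}{\boldsymbol{a}}\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tor}{\operatorname{Tor}}\newcommand{\QI}{\operatorname{QI}}
\newcommand{\Arg}{\operatorname{Arg}}\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Rot}{\operatorname{Rot}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ima}{\operatorname{Im}}\newcommand{\Arn}{\operatorname{AR}}
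\newcommand{\conj}{\operatorname{conj}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Quantum index, Jacobi symbols,\\ and Welschinger-type signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Itenberg and Shustin expressed the ratio of two Welschinger-type signs through the quantum index, for maximal real curves of genus at most two that meet the boundary of a toric surface only along the positive quadrant and with even multiplicities. We remove these restrictions. The general formula has one local factor for each boundary point, and at points of odd multiplicity the factor involves Jacobi symbols. We also treat del Pezzo surfaces with a smooth two-component anti-canonical curve having an empty oval. There the quantum index governs the ratio of the signs if and only if all divisor classes are real.
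\end{abstract}

\medskip

{\bf MSC-2020 classification:} Primary 14P25, Secondary 14J26, 14N10

\section{Introduction}

This paper concerns the signs with which real curves on real surfaces are counted. Let $C$ be an irreducible real curve whose normalization is cut by its real part into two halves. Choosing one half, with image $C_+\subset C$, we get an {\it oriented real curve} $(C,C_+)$. The real branches of $C$ form the boundary of the chosen half, and this gives them the {\it complex orientation}.

G. Mikhalkin \cite{Mi} discovered that the logarithmic area of $C_+$ is a half-integer multiple of $\pi^2$ if $C$ lies on a toric surface and meets the boundary at real or purely imaginary points. He used this half-integer, the {\it quantum index}, to refine a signed count of real rational curves of the kind introduced by J.-Y. Welschinger \cite{We}. T. Blomme \cite{Bl1,Bl2} extended the quantum index to curves with arbitrary non-real boundary points.

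I. Itenberg and E. Shustin \cite{IS1} studied refined counts in genus $g\le2$ with two rules of signs. In \cite[Theorem 2.1]{IS2} they proved that, curve by curve, the ratio of the two signs is an explicit function of the divisor class, the genus, and the quantum index. Their curves have $g+1$ real branches in distinct quadrants, one of which is the positive quadrant. All intersections with the boundary are real, have even multiplicity, and lie on the positive quadrant. The same paper defines a quantum index for del Pezzo surfaces with a smooth anti-canonical curve.

We determine how far the theorem on signs extends.
\begin{itemize}
\item On toric surfaces it extends to all genera, all distributions of real branches, and all boundary points, real or not, of any multiplicity (Theorem \ref{th-toric}). A point of odd multiplicity on the positive quadrant contributes a sixteenth root of unity involving the Jacobi symbol of the slope of its toric divisor. The formula applies to each of the four quadrants, so it gives additional congruences even for the curves of \cite{IS2}. It accounts for all relations between the signs defined by counting nodes in quadrants (Remark \ref{rem-complete}).
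\item On del Pezzo surfaces, with a disk bounded by an oval of the anti-canonical curve in place of the positive quadrant, the theorem holds with a correction term given by one homology class. This class vanishes exactly when all divisor classes are real. On every other surface the theorem without correction fails, already for rational curves (Theorem \ref{th-dp}).
\end{itemize}
These are statements about individual curves; we prove no new invariance theorem.

In the toric case we compute the degree of the argument map from its boundary values. This is a familiar device in the study of coamoebas \cite{NP,Jo}. Mikhalkin's index diagrams \cite{Mi} use the argument map to relate rotation numbers and solitary nodes to lattice points for curves of toric type I. Our integral formula (Proposition \ref{prop-qi}) extends \cite[Lemma 2.7]{IS2}, and is akin to Mikhalkin's formula for the logarithmic rotation number \cite{Mi} and to O. Viro's formula for the Whitney number \cite{Vi}. In the non-toric case we use the relative cycles and the Arnold-Rokhlin surfaces of \cite{IS2}; the latter go back to \cite{Ar,Ro}.

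Section \ref{sec-toric} deals with toric surfaces, and Section \ref{sec-dp} with del Pezzo surfaces.

\section{Theorem on signs for toric surfaces}\label{sec-toric}

\subsection{Main statement}\label{sec-main}

Let $\Tor(P)\supset(\C^*)^2$ be the toric surface of a convex lattice polygon $P$, with coordinates $x,y$ and the standard real structure. Let $Q$ be the closed positive quadrant, oriented by $dx\wedge dy$. We consider oriented real curves $(C,C_+)$, not contained in the boundary, such that
\begin{enumerate}
\item[(N)] $C$ is nodal, and meets the boundary only at points that are smooth on $C$ and on the boundary.
\end{enumerate}
(Other singularities in the torus are treated in Remark \ref{rem-sing}.) Let $g$ and $p_a(C)$ be the geometric and arithmetic genera. A real node is {\it elliptic} if its branches are conjugate, and {\it hyperbolic} if they are real. Denote by $e_+,h_+$ the numbers of such nodes in $Q$, and by $e_-,h_-$ their numbers outside $Q$. Apart from factors attached to boundary points, the two signs of \cite{IS1,IS2} are
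$$V'(C)=(-1)^{e_++h_-},\qquad V''(C)=(-1)^{e_++e_-}.$$
The curve has $p_a(C)-g$ nodes, and the non-real ones come in pairs. Hence
\begin{equation}\label{eq-ratio}
V''(C)=V'(C)\,(-1)^{g+p_a(C)+e_++h_+}.
\end{equation}

Let $Z$ be the set of points at which the closure of $C_+$ meets the boundary. For $w\in Z$, let $m_w$ be the intersection multiplicity, $u_w=(u_1,u_2)$ the primitive outer normal to the corresponding side of $P$, and $\alpha_w\in[0,2\pi)$ the polar angle of $u_w$. The monomial $\xi=x^{-u_2}y^{u_1}$ is a coordinate on the toric divisor through $w$. It is positive exactly along $\partial Q$, and increases in the direction of $\partial Q$.
\begin{itemize}
\item If $w$ is non-real, put $k_w=m_w$ and $\phi_w=\frac1\pi\arg\xi(w)\in(-1,1)$, and let $\eps_w$ be the sign of $\phi_w$.
\item If $w\in\partial Q$, put $k_w=\lfloor m_w/2\rfloor$. For $m_w\ge2$, put $\eps_w=1$ if the complex orientation agrees at $w$ with that of $\partial Q$, and $\eps_w=-1$ otherwise. For $m_w=1$, put $\eps_w=1$.
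\end{itemize}
The {\it quantum index} is
\begin{equation}\label{eq-defqi}
\QI(C_+)=\frac1{\pi^2}\int_{C_+}d\log|x|\wedge d\log|y|+\sum_{w\ \text{non-real}}k_w(2\phi_w-\eps_w).
\end{equation}
The integral is Mikhalkin's. The sum is Blomme's shift, taken with multiplicities; purely imaginary points do not contribute to it. Both terms are unchanged by the reflections $(x,y)\mapsto(\pm x,\pm y)$.

A real point $w\in Z$ is a {\it crossing} if $m_w$ is odd. The one-dimensional part of $C_\R\cap Q$ consists of $r$ closed real branches and $l$ oriented arcs. The $j$-th arc runs from a crossing $p_j$ to a crossing $p'_j$. Order these $2l$ points by increasing $\alpha_w$, and the points of one side by increasing $\xi$. Denote by $\sgn(C_+)$ the sign of the permutation $(p_1,p_1',\dots,p_l,p_l')$; it equals $1$ if $l=0$.

Identify $\Z^2$ with $\Z[\bi]$, where $\bi=\sqrt{-1}$. For a crossing $w$, choose integers $a,b,s$ such that
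\begin{equation}\label{eq-abs}
u_w=\bi^s(a+b\bi),\qquad a>0\ \text{is odd},\qquad \alpha_w=\frac{s\pi}2+\arctan\frac ba.
\end{equation}
Let $\tau=\pm1$ be the sign of $x$ (if $s$ is even) or of $y$ (if $s$ is odd) on the real branch just before $w$. Put $\zeta=\exp(\pi\bi/8)$, and define the {\it local factors}
$$\gamma_w=\begin{cases}
\zeta^{-2k_w\eps_w},& w\ \text{non-real},\\[2pt]
1,& w\ \text{real},\ w\notin\partial Q,\ m_w\ \text{even},\\[2pt]
\zeta^{-4k_w\eps_w},& w\in\partial Q,\ m_w\ \text{even},\\[2pt]
\jac2a^{b+1}\zeta^{\tau ab},& w\ \text{real},\ w\notin\partial Q,\ m_w\ \text{odd},\\[2pt]
\jac ba\jac2a^{b+1}\zeta^{\tau(ab-2a+2s+2)-2-4k_w\eps_w},& w\in\partial Q,\ m_w\ \text{odd}.
\end{cases}$$
Here $\jac\cdot a$ is the Jacobi symbol. If both coordinates of $u_w$ are odd, (\ref{eq-abs}) has two solutions. The proof below works with either; for $w\in\partial Q$, their agreement is the law of quadratic reciprocity.

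\begin{theorem}\label{th-toric}
Every oriented real curve on $\Tor(P)$ satisfying {\rm(N)} obeys the relation
\begin{equation}\label{eq-nodes}
(-1)^{e_++h_+}=(-1)^r\sgn(C_+)\,\zeta^{2\QI(C_+)}\prod_{w\in Z}\gamma_w.
\end{equation}
Equivalently,
$$V''(C)=V'(C)\,(-1)^{g+p_a(C)+r}\sgn(C_+)\,\zeta^{2\QI(C_+)}\prod_{w\in Z}\gamma_w.$$
\end{theorem}

Applied to the reflections of $C$, the theorem gives the parity of the number of nodes in each quadrant.

Let $D$ be the divisor class defined by $P$, let $K$ be the canonical class, and put $p_a(D)=\frac12(D^2+DK)+1$. If $Z\subset\partial Q$ and all $m_w$ are even, the signs of \cite{IS1,IS2} are
$$W'=V'(C)\prod_{k_w\ \text{even}}\eps_w,\qquad W''=V''(C)\prod_{w\in Z}\eps_w.$$

\begin{corollary}\label{cor-even}
Let $C\in|2D|$ satisfy {\rm(N)}, with $Z\subset\partial Q$ and all $m_w$ even. If a closed quadrant $Q'$ contains $n(Q')$ nodes and $r(Q')$ real branches of $C$, then
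\begin{equation}\label{eq-four}
\QI(C_+)\equiv4n(Q')+4r(Q')+2\sum_{w\in Z\cap Q'}k_w\eps_w\mod8.
\end{equation}
For $Q'=Q$ this means that
\begin{equation}\label{eq-IS}
W''=W'\,(-1)^{g+p_a(D)+p_a(2D)+\frac{2D^2-\QI(C_+)}4+r-1}.
\end{equation}
\end{corollary}

The curves of \cite[Theorem 2.1]{IS2} have $r=1$, so (\ref{eq-IS}) contains that theorem. Formula (\ref{eq-IS}) by itself can also be obtained by the argument given there.

\subsection{Computation of quantum index}

Let $\T=\R^2/2\Z^2$, with coordinates $\phi,\psi$, and put
$$\Arg=\tfrac1\pi(\arg x,\arg y):(\C^*)^2\to\T,\qquad\Log=(\log|x|,\log|y|).$$
Thus $\Arg^{-1}(0)$ is the interior of $Q$. Let $\vartheta$ be the polar angle near $0\in\T$. We fix a smooth $1$-form $\eta$ on $\T\setminus\{0\}$ such that
\begin{enumerate}
\item[(i)] $d\eta=-\frac14\,d\phi\wedge d\psi$;
\item[(ii)] $\eta-d\vartheta/2\pi$ extends smoothly over $0$;
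\item[(iii)] $f^*\eta=\det(f)\,\eta$ for the eight linear isometries $f$ of $\Z^2$.
\end{enumerate}
To construct it, multiply $d\vartheta/2\pi$ by a cut-off function. The differential of the product is a smooth form on $\T$ with integral $-1$, so adding a smooth $1$-form gives (i). Averaging then gives (iii).

For $q\in\Z^2$ and a primitive vector $u\in\Z^2$, let $J(q,u)$ be the integral of $\eta$ along the segment from $q$ to $q+u$. It converges by (ii). The map $-1$ preserves $\eta$ and fixes the integral points of $\T$. Hence $J(q,-u)=J(q,u)$, and we have
\begin{equation}\label{eq-J}
J(q+u,u)=-J(q,u),\qquad J(\bi q,\bi u)=J(q,u).
\end{equation}

\begin{lemma}\label{lem-J}
Let $a>0$ be odd and coprime to $b$. Put
$$N=\sum_{j=1}^{(a-1)/2}\left\lfloor\frac{jb}a\right\rfloor,\qquad N'=\sum_{j=1}^{(a-1)/2}\left\lfloor\frac{jb}a+\frac12\right\rfloor.$$
Then
\begin{align*}
J((0,0),(a,b))&=\frac{ab-2a+2}8-\frac1{2\pi}\arctan\frac ba-N,\\
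J((0,1),(a,b))&=\frac{ab}8-N'.
\end{align*}
Moreover, $(-1)^{N'}=\jac2a^{b+1}$ and $(-1)^N=\jac ba\jac2a^{b+1}$.
\end{lemma}

{\bf Proof.} Both sides of the two formulas for $J$ are odd functions of $b$, so let $b>0$. The lines $\phi\in\Z$ and $\psi\in\Z$ are fixed by reflections of $\T$, and therefore $\eta$ restricts to zero on them. Apply Stokes' formula to the triangle with vertices $q$, $q+(a,0)$, $q+(a,b)$. It gives
$$J(q,(a,b))=\frac{ab}8-\sum_{z\in2\Z^2}\omega(z),$$
where $2\pi\omega(z)$ is the angle that the triangle occupies at $z$. For $q=(0,0)$, the points of $2\Z^2$ in the triangle are the vertex $q$, another $(a-1)/2$ points on the horizontal side, and $N$ interior points. For $q=(0,1)$, they are $N'$ interior points. This proves the two formulas.

Write $jb=a\lfloor jb/a+\frac12\rfloor+d_j$. The numbers $|d_j|$ are a permutation of $1,\dots,(a-1)/2$. Summing modulo $2$, we get $N'\equiv(b+1)(a^2-1)/8$. Finally, $N'-N$ is the number of negative $d_j$, and Gauss's lemma for the Jacobi symbol states that $(-1)^{N'-N}=\jac ba$.
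\proofend

Let $S$ be the closure of the chosen half of the normalization of $C$. By (N), we can regard $Z$ as a subset of $S$. Each elliptic node in $Q$ has one preimage in $S$. At this point $\Arg$ is a local diffeomorphism, since the tangent line is non-real. Let $EN$ be the sum of the local degrees of $\Arg$ at these points, so that $EN\equiv e_+\bmod2$.

Consider the image under $\Log$ of the one-dimensional part of $C_\R$ inside $Q$. An end corresponding to $w\in Z$ is asymptotic to a ray of direction $u_w$ on the line $\log\xi=\log\xi(w)$. Call $w$ an {\it inner tangency} if $m_w$ is even and the real branch near $w$ lies in $Q$. For each inner tangency, cut off the two corresponding ends far away and join them by an embedded half-turn. This adds $\pi\eps_w$ to the total signed curvature. Denote the resulting oriented plane curve by $\Gamma$, and its total signed curvature by $2\pi\Rot(\Gamma)$.

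For a real point $w\in Z$, let $q_w\in\Z^2$ represent the value of $\Arg$ on the real branch just before $w$.

\begin{proposition}\label{prop-qi}
One has
\begin{align*}
EN-\Rot(\Gamma)=\frac{\QI(C_+)}4&+\sum_{w\ \text{\rm crossing}}J(q_w,u_w)\\
&-\frac12\sum_{w\in Z\cap\partial Q}k_w\eps_w-\frac14\sum_{w\ \text{\rm non-real}}k_w\eps_w.
\end{align*}
\end{proposition}

{\bf Proof.} For $w\in Z$, complete $\xi$ to monomial coordinates $(\xi,z)$ related to $(x,y)$ by a matrix of $SL_2(\Z)$. Then $z$ is a local equation of the boundary. In the corresponding coordinates on $\T$, the vector $u_w$ becomes $(0,-1)$. Choose a coordinate $t$ on the curve near $w$ with $z=\pm t^{m_w}$. If $w$ is real, choose $t$ real and such that $S=\{\Ima t\ge0\}$. Remove from $S$ all the sets $|t|<\rho$. We obtain a surface $S_\rho$ with new boundary arcs or circles $c_{w,\rho}$, oriented clockwise.

{\it Step 1: Stokes' formula.} The zeros of $\Arg$ on $S_\rho$ are the points counted by $EN$ and the part of $\partial S$ mapped to $Q$. Near this part, take a real coordinate $t_1+\bi t_2$ with $t_2\ge0$ on $S$, and put $L=(\log x,\log y)$. Then
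$$\pi\Arg=\Ima L=t_2\bigl(L'(t_1)+O(t_2^2)\bigr),\qquad L'(t_1)\ne0.$$
Hence $\Arg^*\eta$ extends smoothly to this part of the boundary. Its restriction there is $1/2\pi$ times the differential of the angle of the tangent vector $L'(t_1)$. On the rest of $\partial S\cap S_\rho$, the map $\Arg$ is locally constant and non-zero.

The real part of the identity $d\log x\wedge d\log y=0$ on $S$ gives
$$A:=\int_S\Arg^*(d\phi\wedge d\psi)=\frac1{\pi^2}\int_Sd\log|x|\wedge d\log|y|.$$
These integrals converge, since $\Arg$ is smooth in polar coordinates at the points of $Z$. Apply Stokes' formula to $\Arg^*\eta$ on $S_\rho$ and let $\rho\to0$. We get
\begin{equation}\label{eq-stokes}
EN=\frac A4+\Rot(\Gamma)-\frac12\sum_{w\ \text{inner tangency}}\eps_w+\sum_{w\in Z}I_w,
\end{equation}
where $I_w$ is the limit of the integral of $\Arg^*\eta$ over $c_{w,\rho}$.

{\it Step 2: non-real points.} The path $\Arg(c_{w,\rho})$ tends to the circle $\frac1\pi\arg\xi=\phi_w$, run $k_w$ times in the direction $u_w$. The integral of $\eta$ over the parallel circle $\frac1\pi\arg\xi=1$ vanishes by (\ref{eq-J}). Applying (i) to the strip between the two circles that avoids $0$, we find
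$$I_w=\frac{k_w(\phi_w-\eps_w)}2=\frac{k_w(2\phi_w-\eps_w)}4-\frac{k_w\eps_w}4.$$

{\it Step 3: real points.} The path $\Arg(c_{w,\rho})$ tends smoothly to the segment from $q_w$ to $q_w+m_wu_w$. By (\ref{eq-J}), the integral $J_w$ of $\eta$ over this segment is $0$ for even $m_w$ and $J(q_w,u_w)$ for odd $m_w$. If $w\notin\partial Q$, then $\xi(w)<0$. The segment then avoids $0\in\T$, and $I_w=J_w$.

Let $w\in\partial Q$, and write $\log\xi=\log\xi(w)+ct+\dots$ If $m_w\ge2$, then $c\neq0$ because $C$ is smooth at $w$, and the sign of $c$ is $\eps_w$. Put $t=\rho\exp(\pi\bi\lambda)$, where $\lambda$ decreases from $1$ to $0$. The path is
$$\Bigl(\frac{\rho\sin\pi\lambda}\pi\,(c+O(\rho)),\ m_w\lambda+n\Bigr),\qquad n\in\{0,1\}.$$
By (ii), the difference $I_w-J_w$ is the limit of the increments of $\vartheta/2\pi$ near those $\lambda$ at which the segment meets $0\in\T$. Near $\lambda=0$ and $\lambda=1$ the path stays within an angle $O(\rho)$ of the segment, so the ends contribute nothing. At an interior value of $\lambda$ the path descends past $0$, on the right if $\eps_w=1$ and on the left if $\eps_w=-1$. This contributes $-\eps_w/2$. The number of $\lambda\in(0,1)$ with $m_w\lambda+n\in2\Z$ is $k_w-1$ for an inner tangency, and $k_w$ in all other cases. Thus $I_w$, together with the summand $-\eps_w/2$ of (\ref{eq-stokes}) when it is present, gives $J_w-k_w\eps_w/2$.

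Substitute these values in (\ref{eq-stokes}) and use (\ref{eq-defqi}).
\proofend

\subsection{Proof of Theorem \ref{th-toric}}

We need a version for arcs of Whitney's congruence \cite{Wh} between the rotation number and the number of double points.

\begin{lemma}\label{lem-wh}
Let a generic oriented immersed curve in a round disk consist of $r$ circles and $l$ arcs orthogonal to the boundary. Suppose that it has $h$ double points and total signed curvature $2\pi\Rot$. Let the $j$-th arc run from $p_j$ to $p'_j$. Order the endpoints by their polar angles $\alpha$, taken in a fixed half-open interval of length $2\pi$. Then
$$\exp(\pi\bi\Rot)=(-1)^{r+h}\sgn(p_1,p_1',\dots,p_l,p'_l)\prod_{j=1}^l\exp\frac{\bi(\alpha(p'_j)-\alpha(p_j)-\pi)}2.$$
\end{lemma}

{\bf Proof.} Smooth one double point in accordance with the orientation. This preserves $\Rot$ and the product, and decreases $h$ by one. If the point lies on two different arcs, they exchange their final points and $r$ is unchanged. Otherwise the permutation is unchanged and $r$ changes by one. So both sides are preserved, and we may assume that $h=0$.

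Each circle now contributes $\pm1$ to $\Rot$. Closing the $j$-th arc along the boundary and using the Umlaufsatz, we see that its total curvature is $\alpha(p'_j)-\alpha(p_j)-\pi$ if $p_j<p_j'$, and is larger by $2\pi$ if $p_j>p_j'$. The arcs are disjoint, so the pairs $\{p_j,p_j'\}$ are unlinked. Hence the parity of the permutation is that of the number of $j$ with $p_j>p'_j$.
\proofend

We prove the theorem. Apply Lemma \ref{lem-wh} to the part of $\Gamma$ in a disk whose radius tends to infinity, adjusting the arcs slightly near the boundary. Take polar angles in $[-\delta,2\pi-\delta)$ with a small $\delta>0$. The endpoints are then ordered as in Section \ref{sec-main}, and their angles tend to $\alpha_w$. The coordinate that defines $\tau$ changes sign at $w$, so $\tau=1$ at the points $p'_j$ and $\tau=-1$ at the points $p_j$. We obtain
\begin{equation}\label{eq-rot}
\exp(\pi\bi\Rot(\Gamma))=(-1)^{r+h_+}\sgn(C_+)\prod_{\substack{w\in\partial Q\\ \text{crossing}}}\exp\pi\bi\Bigl(\frac{\tau\alpha_w}{2\pi}-\frac14\Bigr).
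\end{equation}

For any crossing $w$, the first coordinate of $\bi^{-s}q_w$ is even exactly when $\tau=1$. By (\ref{eq-J}),
$$J(q_w,u_w)=\tau J(q,(a,b)),$$
where $q=(0,0)$ if $w\in\partial Q$, and $q=(0,1)$ otherwise. Lemma \ref{lem-J} and (\ref{eq-abs}) now give
\begin{align*}
J(q_w,u_w)&=\frac{\tau ab}8-\tau N'&&\text{if }w\notin\partial Q,\\
J(q_w,u_w)+\frac{\tau\alpha_w}{2\pi}-\frac14&=\frac{\tau(ab-2a+2s+2)-2}8-\tau N&&\text{if }w\in\partial Q.
\end{align*}
Multiply the identity of Proposition \ref{prop-qi} by $\pi\bi$ and exponentiate. With (\ref{eq-rot}), the last two formulas, and the parities of $N$ and $N'$, this is (\ref{eq-nodes}). The second form of the theorem follows from (\ref{eq-ratio}).
\proofend

{\bf Proof of Corollary \ref{cor-even}.} The reflection taking $Q'$ to $Q$ fixes their common sides pointwise. Applying (\ref{eq-nodes}) to the reflected curve, we get (\ref{eq-four}).

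Let $k_-$ be the sum of the $k_w$ with $\eps_w=-1$. Then $W''/W'=(-1)^{k_-}V''/V'$. Since $\sum k_w=-DK$, we have
$$\frac{\QI(C_+)}4-\frac12\sum_{w\in Z}k_w\eps_w=p_a(D)-1-\frac{2D^2-\QI(C_+)}4+k_-.$$
By (\ref{eq-four}), the left-hand side is congruent to $e_++h_++r$ modulo $2$. It remains to use (\ref{eq-ratio}).
\proofend

\subsection{An example and two remarks}

\begin{example}
{\rm Let $a,b$ be positive integers with $a$ coprime to $b(b+1)$, so that $a$ is odd. Consider the curve
$$x=t^a,\qquad y=t^b(1-t),\qquad S=\{\Ima t\ge0\},$$
on the toric surface of its Newton triangle. It has $(a-1)/2$ nodes, all elliptic, and $\QI(C_+)=a/2$. There are three crossings, $t=0,1,\infty$, with local factors
$$\jac ba\jac2a^{b+1}\zeta^{-ab+2a-8},\qquad\zeta^4,\qquad\jac2a^b\zeta^{ab+a}.$$
Since $r=0$ and $\sgn(C_+)=1$, we get
$$(-1)^{e_+}=\jac{-2b}a.$$
So the Jacobi symbols do not cancel in the product of the local factors.}
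\end{example}

\begin{remark}\label{rem-complete}
{\rm Let $e(Q')$ and $h(Q')$ count the elliptic and hyperbolic nodes in a quadrant $Q'$. Consider a sum $\sum_{Q'}(\mu_{Q'}e(Q')+\nu_{Q'}h(Q'))$ with coefficients in $\Z/2$. It is determined, for all curves, by the class, the genus, the quantum index, and the data $r$, $\sgn$, $\gamma_w$ of the four quadrants {\it if and only if} $\mu_{Q'}=\nu_{Q'}$ for all $Q'$. Sufficiency follows from Theorem \ref{th-toric}. For necessity, take a real plane cubic transversal to the boundary, with a cusp inside $Q'$. Perturbing its parameterization, we can turn the cusp into a node of either type. The two resulting curves have the same data; in particular, $\QI$ is continuous in the perturbation and lies in $\frac12\Z$ by (\ref{eq-nodes}).}
\end{remark}

\begin{remark}\label{rem-sing}
{\rm Formula (\ref{eq-nodes}) holds for arbitrary singularities in $(\C^*)^2$, with $e_++h_+$ replaced by the sum of the $\delta$-invariants of the singular points in $Q$. Indeed, near the preimages of these points multiply $x$ and $y$ by $\exp(\chi f_1)$ and $\exp(\chi f_2)$. Here $f_1,f_2$ are small generic holomorphic functions, $\chi$ is a cut-off function, and all three commute with conjugation. A singular point splits into $\delta$ nodes, the non-real ones in pairs. The integral of $\Arg^*(d\phi\wedge d\psi)$ is unchanged, by Stokes' formula. Where $\chi$ is not constant, Step 1 also used holomorphicity to equate the normal derivative of $\pi\Arg$ with the tangential derivative of $\Log$. These vectors remain non-zero and close there, and equal elsewhere, so they make the same total turn. The rest of the proof is unchanged.}
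\end{remark}

\section{Theorem on signs in a non-toric setup}\label{sec-dp}

\subsection{Quantum index}\label{sec-dpqi}

Let $X$ be a real del Pezzo surface with real structure $\conj$. Let $E\in|-K_X|$ be a smooth real curve with two real branches $B_1,B_2$ and halves $E_\pm$, where $\partial E_+=B_1+B_2$. We assume that $B_2$ bounds a closed disk $Q\subset X_\R\setminus B_1$. This disk replaces the positive quadrant. The basic example is a plane cubic with an oval.

Let $X^E_\R$ be the union of the components of $X_\R$ that meet $E$. A real meromorphic $2$-form with divisor $-E$ orients $X^E_\R\setminus E_\R$, and so defines a $2$-chain $\Sigma$. Both sides of $E_\R$ induce on it the orientation given by the residue of the form. For a suitable sign of the form we thus have $\partial\Sigma=2B_2-2B_1$ and $\partial Q=B_2$ ({\it cf.} \cite[Lemma 3.1]{IS2}). Put
$$\cC=\Sigma+E_--E_+,\qquad\cC_+=2Q+E_--E_+.$$
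The first chain is that of \cite[Section 3.3]{IS2}, and the second imitates a toric chain of \cite[Section 2.2]{IS2}. Their boundaries are $-4B_1$ and $-2B_1$, so we obtain a class
$$v=[\cC-2\cC_+]\in H_2(X;\Z).$$

Let $(C,C_+)$, $C\neq E$, satisfy (N) with $E$ as the boundary. Define $Z$, $m_w$, crossings, $e_\pm$, $h_\pm$, $V'$, $V''$, $r$, and $\sgn(C_+)$ as before, ordering the crossings on $B_2$ from a fixed base point. For $w\in Z\cap E_\pm$, put $k_w=m_w$ and $\eps_w=\pm1$. For real $w$, put $k_w=\lfloor m_w/2\rfloor$, and define $\eps_w$ by comparing the complex orientations of $C$ and $E$. Set
$$\kappa(C_+)=\sum_{w\in Z}k_w\eps_w.$$

The quantum index of \cite{IS2} is defined for curves without crossings. We present the construction in a form that allows them. At each point of $E_\R$, fix real local coordinates in which $E=\{y=0\}$ and $\Ima x>0$ on $E_+$. Below, $\chi$ denotes a cut-off function with small support, equal to $1$ near $0$. We modify $C$ near each real point $w\in Z$ in two steps.
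\begin{itemize}
\item If $m_w\ge2$, then $C$ is a graph $y=x^{m_w}f(x)$ with $f(0)\ne0$. Replace it with $y=x^{m_w-2k_w}(x^{2k_w}+\delta\chi(|x|))f(x)$, where $0<\delta\ll1$. The chosen half acquires $k_w$ positive intersections with $E_{\eps_w}$.
\item If $m_w$ is odd, the germ at $w$ is now a graph $x=f_1(y)$. In a much smaller neighborhood, replace it with $x=(1-\chi(|y|))f_1(y)$.
\end{itemize}
Denote by $C'_+$ the closure of the modified half.

Two curves have the same {\it homological type} if they have the same crossings, passed in the same directions, and the difference of their cycles $\partial C'_+$ bounds in $X_\R\setminus E_\R$. (The two cycles cancel near the crossings.) For a curve without crossings, the type is an element of $H_1(X_\R\setminus E_\R;\Z)$, the homological part of the quantum index of \cite{IS2}.

For each type $\theta$, fix a $2$-chain $S_\theta$. If $\theta$ has no crossings, take a chain in $X\setminus B_1$ whose boundary lies in $X_\R\setminus E_\R$ and represents $\theta$, with $S_0=0$. Otherwise take $C'_+$ for one curve of type $\theta$. For a curve of type $\theta$, choose a chain $F$ in $X_\R\setminus E_\R$ such that
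$$\Arn(C_+)=C'_+-S_\theta-F$$
is a cycle. This cycle avoids $B_1$, and we put
$$\QI(C_+)=-\cC\circ\Arn(C_+).$$
The chain $F$ is unique up to components of $X_\R$ disjoint from $E$. These affect neither $\QI(C_+)$ nor $v\circ\Arn(C_+)$. Changing $S_\theta$ shifts both numbers by constants. If there are no crossings and $S_\theta$ is assembled from the complementary data of \cite{IS2}, we recover the integral-valued quantum index defined there: smoothing the real nodes does not change the homology class of $\Arn(C_+)$ in $X\setminus B_1$.

\subsection{Main statement}

We call $X$ {\it split} if all its divisor classes are real, that is, $\conj_*=-1$ on $H_2(X;\Z)$. Such surfaces are the plane blown up at real points and the standard $\PP^1\times\PP^1$.

\begin{theorem}\label{th-dp}
{\rm(1)} For each homological type $\theta$ there is a constant $c_\theta$, with $c_0=1$, such that every oriented real curve of type $\theta$ satisfying {\rm(N)} obeys
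$$V''(C)=c_\theta V'(C)\,(-1)^{g+p_a(C)+r}\sgn(C_+)\,\zeta^{2\QI(C_+)-4\kappa(C_+)+2v\circ\Arn(C_+)}.$$

{\rm(2)} One has $v^2=K_X^2-\chi(X^E_\R)-8$. Moreover, $v=0$ if and only if $X$ is split.

{\rm(3)} If $X$ is not split, there are two oriented real rational curves satisfying {\rm(N)} with opposite values of $V''/V'$ and with the following properties. They have the same divisor class, the same quantum index, and type $\theta=0$. The real branch of each is an oval inside $Q$. Both are transversal to $E$, and their chosen halves have the same number of points on $E_+$ and the same number on $E_-$.
\end{theorem}

Thus the ratio of the signs is determined by the quantum index, together with the class, $g$, $\theta$, $r$, $\sgn$, and the numbers $k_w,\eps_w$, exactly when $X$ is split.

\subsection{Proof of Theorem \ref{th-dp}}

\subsubsection{The formula}\label{sec-formula}

Take two curves of type $\theta$; if $\theta=0$, we allow the second one to be empty. Write $\Delta$ for the difference between the values of a quantity on the two curves. The cycle $Y=\Delta\Arn$ avoids $E_\R$, and $(E_--E_+)\circ Y=-\Delta\kappa$. Therefore
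\begin{equation}\label{eq-delta}
\Delta(\QI+v\circ\Arn-2\kappa)=-2\,\cC_+\circ Y-2\Delta\kappa=-4\,Q\circ Y.
\end{equation}

Identify $Q$ with a round disk, preserving orientation, so that the arcs of $\partial C'_+$ are orthogonal to the boundary. Let $2\pi\Rot$ be the total signed curvature of $\partial C'_+\cap Q$. Choose a smooth map $\Phi$ from a thin neighborhood of $Q$ in $X$ to $\R^2$ that vanishes exactly at the real points and satisfies $d\Phi(\bi\ba)=\ba$ for vectors $\ba$ tangent to $Q$. Multiplication by $\bi$ is an orientation-reversing isomorphism from the tangent bundle of $Q$ to its normal bundle. Hence $-Q\circ Y$ is the degree of $\Phi|_Y$ over a small generic vector. We compute this degree.

The chains $F$ are mapped to $0$ and do not contribute. Each elliptic node in $Q$ contributes $\pm1$. Near $\partial C'_+$, in coordinates $t_1+\bi t_2$ with $t_2\geq0$, we have $\Phi=t_2\bn(t_1)+O(t_2^2)$. Where the surface is holomorphic, $\bn$ is the velocity of $\partial C'_+$. In a cut-off zone the surface is a conjugation-invariant graph over one coordinate, so $\bn$ and the velocity have the same non-zero component along that coordinate. Thus they make the same total turn. The Jacobian of $t_2\bn(t_1)$ is $-t_2\det(\bn,\bn')$, so the two boundaries together contribute $-\Delta\Rot$. We conclude that
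$$-Q\circ Y\equiv\Delta e_+-\Delta\Rot\mod2.$$

The arcs of the two curves have the same sets of initial and final points. By Lemma \ref{lem-wh}, $(-1)^{\Delta\Rot}$ is the ratio of the two values of $(-1)^{r+h_+}\sgn(C_+)$. In view of (\ref{eq-delta}), the number
$$(-1)^{e_++h_++r}\sgn(C_+)\,\zeta^{-2\QI(C_+)+4\kappa(C_+)-2v\circ\Arn(C_+)}$$
is the same for the two curves. Call it $c_\theta$. The empty curve gives $c_0=1$, and statement (1) follows from (\ref{eq-ratio}).

\subsubsection{The class $v$}

The chains $\Sigma$, $Q$, and $E_--E_+$ are invariant under $\conj$. Hence $\conj_*v=v$, and $v=0$ if $X$ is split.

To compute $v^2$ we do not need $-K_X$ to be ample. If $B_1$ is one-sided in $X_\R$, blow up one of its points; it becomes two-sided. The new class $v$ projects to the old one. Being invariant, it is orthogonal to the anti-invariant exceptional class. So $v^2$ is unchanged, and so is $K_X^2-\chi(X_\R^E)$. We may therefore assume that $E_\R$ is two-sided.

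Take a vector field $\ba$ on $X_\R$ transversal to $E_\R$ and with non-degenerate zeros. Extend $\bi\ba$ to a smooth field on $X$ whose normal component along $E$ has non-degenerate zeros. Shift the cycle
$$\cC-2\cC_+=(\Sigma-4Q)+E_+-E_-$$
slightly along this field. Near a point of $E_\R$ the cycle lies in the hypersurface $\Ima y=0$, to which the field is transversal. So the cycle and its shift do not meet near $E_\R$. The zeros on $E_\pm$ contribute $E^2=K_X^2$ to their intersection number. A component $M$ of $X^E_\R\setminus E_\R$ of multiplicity $\mu$ contributes $-\mu^2\chi(M)$, by the Poincar\'e-Hopf theorem. Here $\mu=-3$ for the disk $Q$, and $\mu=1$ otherwise. This gives
$$v^2=K_X^2-\chi(X^E_\R)-8.$$

Let $n_\pm$ be the ranks of the $(\pm1)$-eigenlattices of $\conj_*$ in $H_2(X;\Z)$, and $b_0$ the number of components of $X_\R$. We have $K_X^2=10-n_+-n_-$. The Lefschetz formula gives $\chi(X_\R)=2+n_+-n_-$. The Smith inequality gives
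$$4b_0-\chi(X_\R)=\dim H_*(X_\R;\Z/2)\le2+n_++n_-,$$
that is, $2(b_0-1)\le n_+$. Hence
$$v^2=-2n_++\chi(X_\R\setminus X^E_\R)\le-2n_++2(b_0-1)\le-n_+.$$
If $X$ is not split, then $n_+>0$ and $v\neq0$. This proves (2).

Moreover, $X^E_\R$ has at most two components, so $v^2\ge1-4-8=-11$. For non-split $X$, the number $v^2$ is therefore not divisible by $16$, and
\begin{equation}\label{eq-not4}
v\notin4H_2(X;\Z).
\end{equation}

\subsubsection{Construction of curves}

For an effective complex divisor $R$ disjoint from $E_\R$, put $\kappa(R)=(E_+-E_-)\circ R$. By the definition of $v$,
\begin{equation}\label{eq-R}
\cC\circ R=4\,Q\circ R-2\kappa(R)+v\circ R.
\end{equation}

Over $\C$, the surface $X$ is a blow-up of the plane or is $\PP^1\times\PP^1$. Let $\beta$ be the class of a conic in the first case, and the class $(1,2)$ in the second. The complex linear system $|\beta|$ has dimension $5$ and no base points, its general member is a smooth rational curve, $\beta^2=4$, and $\beta E=6$.

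\begin{lemma}\label{lem-beta}
Let $A$ range over the members of $|\beta|$ disjoint from $E_\R$. The differences of the vectors $(\kappa(A),Q\circ A)$ generate $2\Z\oplus\Z$.
\end{lemma}

{\bf Proof.} No member of $|\beta|$ contains $E$, since $(\beta-E)\beta<0$. So $|\beta|$ cuts out on $E$ a complete linear system of degree $6$. Write $E=\C/(\lambda\Z+2\bi\Z)$ with $\lambda>0$, so that the height $H=\Ima:E\to\R/2\Z$ is $0$ on $B_2$, is $1$ on $B_1$, and lies in $(0,1)$ on $E_+$. By Abel's theorem, the heights $H_1,\dots,H_6$ of the points of $A\cap E$ are subject to just one condition: their sum is a fixed element of $\R/2\Z$.

For $c\in[0,2)$, let $Q_c$ be $Q$ minus the cylinder $\{0\le H\le c\}$ with its complex orientation. The boundary of $Q_c$ is the circle $H=c$. For $A$ disjoint from this circle, put
$$\Psi_c(A)=Q_c\circ A+\frac12\sum_iH_i,\qquad\text{with representatives }H_i\in(c,c+2).$$
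This function of $A$ is locally constant. When $c$ passes the height of a point of $A\cap E$, the first term decreases by $1$ and the second increases by $1$, counted with multiplicity. So the functions $\Psi_c$ agree on overlaps, and define a constant function on the connected space $|\beta|$. In particular, $\Psi_0$ is constant.

Fix the number $p\in\{0,\dots,6\}$ of points of $A$ on $E_+$, so that $\kappa(A)=2p-6$. With representatives $H_i\in(0,2)$, the sum $\sum H_i$ can be any number of the interval $(6-p,12-p)$ in the prescribed class modulo $2$. Two such numbers differ by $2$, and the corresponding values of $Q\circ A$ differ by $1$. This gives the difference $(0,1)$. Changing $p$ by one gives a difference with first coordinate $2$.
\proofend

Now let $X$ be non-split. The lattice $H_2(X;\Z)$ is unimodular. It is generated by classes of smooth rational curves that move in linear systems without base points: lines and lines through one blown-up point, or the two rulings. By (\ref{eq-not4}), one of these classes has an intersection with $v$ not divisible by $4$. Taking one or two general curves of this class, we obtain a divisor $G$ with
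$$v\circ G\equiv2\mod4.$$
The conjugate divisor has class $[\overline G]=-\conj_*[G]$, so $v\circ\overline G=-v\circ G$. Also, $\kappa(\overline G)=-\kappa(G)$. By Lemma \ref{lem-beta}, there are $A_i,A_i'\in|\beta|$ such that
$$R=G+A_1+\dots+A_n,\qquad R'=\overline G+A'_1+\dots+A'_n$$
satisfy
\begin{equation}\label{eq-RR}
\kappa(R)=\kappa(R'),\qquad Q\circ R'-Q\circ R=\tfrac12\,v\circ G\equiv1\mod2.
\end{equation}
Then $\cC\circ R=\cC\circ R'$ by (\ref{eq-R}). Moreover, $R+\overline R$ and $R'+\overline{R'}$ have the same class. Adding to both $R$ and $R'$ sufficiently many copies of one $A\in|\beta|$ with $Q\circ A\ne0$, we may assume that $n\ge1$ and that $Q\circ R$ and $Q\circ R'$ are non-zero.

Move each summand of $R$ slightly and generically in its linear system. This preserves the intersection numbers above. The collections formed by these curves and their conjugates are Zariski dense in the product of the corresponding complex linear systems. By Bertini's theorem, we may assume that $R+\overline R+E$ has simple normal crossings. All components of $R$ are then smooth rational curves. The curve $R$ is connected, since every component meets $A_1$ by the Hodge index theorem. The real points of $R$ are elliptic nodes of $R+\overline R$, and at least one of them lies inside $Q$.

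The nodes of a reduced nodal curve on a del Pezzo surface impose independent conditions on its linear system ({\it cf.} \cite{Ta}). Indeed, $H^1(X,{\mathcal O}_X)=0$, and on the normalization of each component the canonical bundle twisted by $-K_X$ has no $H^1$. Consequently, any conjugation-invariant choice of nodes to be smoothed, with prescribed real smoothings, is realized by a small real deformation that keeps the other nodes. In $R+\overline R$ we smooth
\begin{itemize}
\item the nodes of a spanning tree of the dual graph of $R$, and their conjugates;
\item one elliptic node in $Q$, so that a small oval appears.
\end{itemize}
The result is an irreducible real rational nodal curve $C$, transversal to $E$. Its real branch is the new oval, and it has a half $C_+$ close to $R$. Thus $\theta=0$. The cycle $\Arn(C_+)$ is obtained from $R$ by a small displacement and by modifications in balls disjoint from $E$. Therefore
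$$\QI(C_+)=-\cC\circ R,\qquad\kappa(C_+)=\kappa(R),\qquad h_+=0,$$
$$e_+=\#(R\cap Q)-1\equiv Q\circ R-1\mod2.$$
Apply the same construction to $R'$. The two curves have the same class, the same quantum index, and the same $\kappa$. Hence their halves have equal numbers of points on $E_+$, and also on $E_-$. By (\ref{eq-RR}) their numbers $e_+$ have different parity, so by (\ref{eq-ratio}) their ratios $V''/V'$ are opposite. This proves (3).
\proofend

These curves meet $E$ at non-real points. We do not know whether every non-split $X$ carries such examples with real tangencies only. The following example shows that the literal analogue of \cite[Theorem 2.1]{IS2} does fail for some surfaces.

\begin{example}
{\rm Let $E$ be a plane cubic with an oval $B_2$. Take a generic small ellipse in $Q$ that touches $B_2$ simply at one point $w$. Its complexification meets $E$ at four more points, all non-real. Blow them up. We get a real del Pezzo surface of degree $5$, on which the strict transform $C$ of the conic meets the strict transform of $E$ only at $w$.

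Take the half of $C$ with $\eps_w=\eps$. The computation of Section \ref{sec-formula} gives $\Sigma\circ\Arn(C_+)=Q\circ\Arn(C_+)=\eps$. Also $\kappa(C_+)=\eps$, so both halves have $\QI(C_+)=0$ and $\theta=0$. However, $W'=1$ and $W''=\eps$. Thus $W''/W'$ is not a function of the class, the genus, and the quantum index. The correction term of Theorem \ref{th-dp} is $v\circ\Arn(C_+)=-2\eps$.}
\end{example}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold. On the arrangement of ovals of real plane algebraic curves, involutions of four-dimensional smooth manifolds, and the arithmetic of integral quadratic forms. {\it Funct. Anal. Appl.} {\bf 5} (1971), 169--176.

\bibitem{Bl1} T. Blomme. Computation of refined toric invariants II. arXiv:2007.02275.

\bibitem{Bl2} T. Blomme. Refined count of oriented real rational curves. arXiv:2107.07286.

\bibitem{IS1} I. Itenberg and E. Shustin. Real enumerative invariants relative to the toric boundary and their refinement. arXiv:2401.06718.

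\bibitem{IS2} I. Itenberg and E. Shustin. Quantum index, Arnold-Rokhlin surfaces, and real enumerative geometry. arXiv:2607.21251.

\bibitem{Jo} P. Johansson. The argument cycle and the coamoeba. {\it Complex Var. Elliptic Equ.} {\bf 58} (2013), 373--384.

\bibitem{Mi} G. Mikhalkin. Quantum indices and refined enumeration of real plane curves. {\it Acta Math.} {\bf 219} (2017), 135--180.

\bibitem{NP} L. Nilsson and M. Passare. Discriminant coamoebas in dimension two. {\it J. Commut. Algebra} {\bf 2} (2010), 447--471.

\bibitem{Ro} V. A. Rokhlin. Complex orientations of real algebraic curves. {\it Funct. Anal. Appl.} {\bf 8} (1974), 331--334.

\bibitem{Ta} A. Tannenbaum. Families of algebraic curves with nodes. {\it Compositio Math.} {\bf 41} (1980), 107--126.

\bibitem{Vi} O. Viro. Whitney number of closed real algebraic affine curve of type I. {\it Mosc. Math. J.} {\bf 6} (2006), 211--217.

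\bibitem{We} J.-Y. Welschinger. Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry. {\it Invent. Math.} {\bf 162} (2005), 195--234.

\bibitem{Wh} H. Whitney. On regular closed curves in the plane. {\it Compositio Math.} {\bf 4} (1937), 276--284.

\end{thebibliography}

\end{document}
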